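\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\uk}{\underline{\Bbbk}}
\newcommand{\uw}{\underline{w}}
\newcommand{\tA}{\mathbf{A}}
\newcommand{\tB}{\mathbf{B}}
\newcommand{\tC}{\mathbf{C}}
\newcommand{\tE}{\mathbf{E}}
\newcommand{\pH}{{}^{\mathrm{perv}}\!H}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title{(Co)Minuscule Hecke categories in bad characteristic}
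\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $p$-Kazhdan-Lusztig basis of every spherical (co)minuscule Hecke category, with no restriction on $p$. This removes the good characteristic hypothesis from a theorem of Baine. The main new case is the Lagrangian Grassmannian in characteristic $2$, where we construct all indecomposable parity sheaves, give a closed formula for their stalks, and prove the recursion conjectured by Baine. We also show that Baine's $2$-tightness conjecture in type $\tB_n$ is false for every $n\geq 8$.
\end{abstract}

\section{Introduction}

\subsection{Spherical $p$-Kazhdan-Lusztig theory}

A partial flag variety $G/P$ carries two $p$-Kazhdan-Lusztig bases. The spherical basis $\{{}^pc_x\}$ records the stalks of indecomposable parity sheaves with coefficients in a field of characteristic $p$. The antispherical basis $\{{}^pd_x\}$ records the characters of mixed tilting sheaves. When $p=0$ these are the classical parabolic Kazhdan-Lusztig bases $\{c_x\}$ and $\{d_x\}$. When $p>0$ they are known for very few infinite families.

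The minuscule and cominuscule flag varieties come close to being such a family. Their antispherical bases are known for all $p$, by work of Bowman, De Visscher, Hazi and Norton \cite{BDHN25} and of Baine \cite{Bai24}. For the spherical bases, Baine proved that ${}^pc_x=c_x$ whenever $p$ is a good prime for $G$ \cite[Theorem 1.4]{Bai24}. The later paper \cite{BT26} also treats these spherical bases only in good characteristic.

Baine made two conjectures about characteristic $2$, and checked each by computer up to rank $7$. The first is a recursion for ${}^2c_x$ on the Lagrangian Grassmannian \cite[Conjecture 9.2]{Bai24}. The second would lift his description of ${}^2d_x$ from the antispherical module to the Hecke algebra \cite[\S10.3]{Bai24}. This paper determines the spherical bases in the remaining characteristics and settles both conjectures.

\subsection{Main results}

Schubert varieties in the Lagrangian Grassmannian $\LG(n,2n)$ are indexed by the subsets of $[n]=\{1,\dots,n\}$. Those in the ordinary Grassmannian $\Gr(k,n)$ are indexed by the $k$-element subsets; see Section \ref{Ssec: subsets}. Write $m^{\tA}_{z,x}$ for the classical spherical Kazhdan-Lusztig polynomials of $\Gr(k,n)$. These are given by an explicit rule of Lascoux and Sch\"utzenberger \cite{LS81}.

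\begin{thm}\label{Thm: main}
Let $G/P$ be a (co)minuscule flag variety and let $p\geq0$. Then ${}^pc_x=c_x$ for all $x$, except in the following two cases, where $n\geq2$.
\begin{enumerate}
\item[(a)] $G/P=\LG(n,2n)$ and $p=2$. For $x\subseteq[n]$ with $|x|=k$ we have ${}^2c_x=\sum_y {}^2m_{y,x}\,\delta_y$, where
\[
{}^2m_{y,x}=\sum_{\substack{z=\{z_1<\dots<z_k\}\\ y\subseteq z\subseteq[n]}} m^{\tA}_{z,x}\prod_{i\,:\,z_i\notin y}v^{2i-z_i}.
\]
\item[(b)] $G/P$ is the quadric of dimension $2n-1$ and $p=2$. If $x_i$ indexes the Schubert variety of dimension $i$, then
\[
{}^2c_{x_i}=\begin{cases}c_{x_i}+c_{x_{2n-2-i}}&\text{if } n\leq i\leq 2n-2,\\ c_{x_i}&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{thm}

Part (a) is the heart of the theorem. Part (b) is a routine calculation with quadric cones, included for completeness. For the Lagrangian Grassmannian with $p$ odd we quote \cite[Theorem 1.4]{Bai24}. All other cases are proved here.

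For minuscule $G/P$ we give one argument covering all simply-laced types and all $p$. This part of the theorem can also be assembled from the literature. The characteristic cycles of the intersection cohomology sheaves are irreducible by \cite{BFL90,BF97} and, in types $\tE_6$ and $\tE_7$, by a computer calculation \cite{MS23}. Decomposition numbers are then trivial by \cite{VW13}, and one can finish as in \cite[\S8]{Bai24}. Our argument needs neither characteristic cycles nor Koszul duality.

We now turn to the second conjecture. An element $x\in W$ is \emph{$p$-tight} if ${}^pb_x$ is the Bott-Samelson element of a reduced expression of $x$. Let $G=SO_{2n+1}$ and let $I$ be of type $\tA_{n-1}$. Baine proved that ${}^2d_x$ is a Bott-Samelson element for every $x\in W^I$, and conjectured the stronger statement that every $x\in W^I$ is $2$-tight. The set $W^I$ is again identified with the subsets of $[n]$.

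\begin{thm}\label{Thm: tight}
Let $G=SO_{2n+1}$ and $x=\{t_1>t_2>\dots>t_k\}\in W^I$. If $k\geq5$, $t_4\geq5$ and $t_5\geq3$, then $x$ is not $2$-tight. In particular, the $2$-tightness conjecture fails for every $n\geq8$, and only $O(n^4)$ of the $2^n$ elements of $W^I$ are $2$-tight.
\end{thm}

Given the computer verification for $n\leq7$ reported in \cite[\S10.3]{Bai24}, the bound $n\geq8$ is sharp. We do not determine which of the remaining $O(n^4)$ elements are $2$-tight.

\subsection{The Lagrangian Grassmannian}

In this subsection $G/P=\LG(n,2n)$ and the coefficient field $\Bbbk$ has characteristic $2$. The formula in Theorem \ref{Thm: main}(a) comes from an incidence correspondence between $\Gr(k,n)$ and $\LG(n,2n)$. Transporting a simple perverse sheaf along it gives a parity complex. No smaller summand splits off, because the Euler class of the symmetric square of a non-zero vector bundle is even. Geometrically this means the following.

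\begin{prop}\label{Prop: resolution}
Every Schubert variety $X_x\subseteq\LG(n,2n)$ has a resolution $\rho:\widetilde X_x\to X_x$ such that $\rho_*\uk[\ell(x)]$ is the indecomposable parity sheaf $\cE_x$. That is, $X_x$ has a $\Bbbk$-small resolution in the sense of \cite[\S10.1]{Bai24}.
\end{prop}

The correspondence also determines how $b_{s_1},\dots,b_{s_{n-1}}$ act on the $2$-Kazhdan-Lusztig basis. Let $\mu^{\tA}(y,x)$ be the coefficient of $v$ in $m^{\tA}_{y,x}$.

\begin{prop}\label{Prop: recursion}
If $i>0$ and $s_ix<x$, then
\[
{}^2c_x=b_{s_i}\,{}^2c_{s_ix}-\sum_{\substack{|y|=|x|\\ s_iy\leq y}}\mu^{\tA}(y,s_ix)\;{}^2c_y.
\]
Consequently \cite[Conjecture 9.2]{Bai24} holds.
\end{prop}

Finally, we can say exactly how far each $\cE_x$ is from being perverse.

\begin{prop}\label{Prop: perverse}
Let $x=\{x_1<\dots<x_k\}\subseteq[n]$.
\begin{enumerate}
\item[(a)] We have ${}^2c_x=c_x$ if and only if $x_i\leq2i-1$ for all $i$. There are $1+\sum_{t=0}^{n-1}\binom{t}{\lfloor t/2\rfloor}$ such $x$.
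\item[(b)] The highest degree in which $\cE_x$ has perverse cohomology is $\sum_i\max(0,x_i-2i)$. So $\cE_x$ is perverse if and only if $x_i\leq 2i$ for all $i$. There are $\sum_{t=0}^{n}\binom{t}{\lfloor t/2\rfloor}$ such $x$.
\end{enumerate}
\end{prop}

Both counts have order $2^n/\sqrt n$. Part (a) is the spherical counterpart of an antispherical count of Baine and Tubbenhauer \cite{BT26}. Part (b) shows that almost no $\cE_x$ is perverse, whereas in the antispherical category all indecomposable parity sheaves are perverse \cite[\S1.2]{Bai24}.

\subsection{Structure}

Section \ref{Sec: background} recalls the spherical module and parity sheaves. Section \ref{Sec: minuscule} proves Theorem \ref{Thm: main} for minuscule flag varieties. The only cominuscule flag varieties which are not minuscule are Lagrangian Grassmannians and odd dimensional quadrics. These are treated in Section \ref{Sec: cominuscule}, where Propositions \ref{Prop: resolution}--\ref{Prop: perverse} are also proved. Section \ref{Sec: tight} proves Theorem \ref{Thm: tight}.

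\section{Hecke algebras and parity sheaves}\label{Sec: background}

\subsection{The spherical module}

Let $G\supset P\supseteq B\supset T$ be a simple complex algebraic group, a standard parabolic subgroup, a Borel subgroup and a maximal torus. Let $(W,S)$ be the Weyl group and $I\subset S$ the type of $P$. We identify the set $W^I$ of minimal coset representatives with $W/W_I$. Thus $W$ acts on $W^I$, and for $s\in S$ exactly one of $sx>x$, $sx<x$, $sx=x$ holds.

We normalise the Hecke algebra as in \cite{Soe97}. The spherical module $M$ is free over $\Z[v,v^{-1}]$ with basis $\{\delta_x\mid x\in W^I\}$, and
\begin{equation}\label{eq: action}
b_s\delta_x=\begin{cases}\delta_{sx}+v\delta_x&\text{if } sx>x,\\ \delta_{sx}+v^{-1}\delta_x&\text{if } sx<x,\\ (v+v^{-1})\delta_x&\text{if } sx=x.\end{cases}
\end{equation}
Its Kazhdan-Lusztig basis $c_x=\sum_{y\leq x}m_{y,x}\delta_y$ satisfies $m_{x,x}=1$ and $m_{y,x}\in v\Z_{\geq0}[v]$ for $y<x$. If $\mu(y,x)$ is the coefficient of $v$ in $m_{y,x}$, then
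\begin{equation}\label{eq: KL mult}
b_sc_x=\begin{cases}c_{sx}+\sum_{sy\leq y}\mu(y,x)c_y&\text{if } sx>x,\\ (v+v^{-1})c_x&\text{if } sx\leq x.\end{cases}
\end{equation}

\subsection{Parity sheaves}

Fix a field $\Bbbk$ of characteristic $p$. Let $i_x:C_x\hookrightarrow G/P$ be the Schubert cell of $x$, and $X_x$ its closure. Complexes of $\Bbbk$-sheaves on $G/P$ are assumed bounded and constructible along Schubert cells. The character of such a complex is
\[
\ch\cF=\sum_{y\in W^I}\sum_{j\in\Z}\dim H^j(\cF_y)\,v^{-\ell(y)-j}\,\delta_y\in M,
\]
where $\cF_y$ is the stalk at $yP/P$. We write $\IC_x$ for the simple perverse $\Bbbk$-sheaf with support $X_x$, and $\cE_s\star(-)$ for convolution with $\uk_{P_s/B}[1]$. We use the following standard facts; see \cite[\S\S2, 4.1]{JMW14}, \cite[\S4]{JW17} and \cite[\S2.5]{Bai24}.
\begin{enumerate}
\item[(P1)] There is a unique indecomposable parity complex $\cE_x$ with support $X_x$ and $i_x^*\cE_x\cong\uk[\ell(x)]$. It is self-dual. Every parity complex is a direct sum of shifts of the $\cE_x$.
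\item[(P2)] The restriction of $\cE_x$ to an open union of cells is indecomposable or zero.
\item[(P3)] The element ${}^pc_x:=\ch\cE_x$ lies in $c_x+\sum_{y<x}\Z_{\geq0}[v,v^{-1}]c_y$. If $sx<x$, then $b_s\,{}^pc_{sx}$ lies in ${}^pc_x+\sum_{y<x}\Z_{\geq0}[v,v^{-1}]\,{}^pc_y$.
\end{enumerate}
Write ${}^pc_x=\sum_y{}^pm_{y,x}\delta_y$. As $\cE_x$ is self-dual, ${}^pc_x=c_x$ if and only if ${}^pm_{y,x}\in v\Z[v]$ for all $y\neq x$. In that case $\cE_x\cong\IC_x$.

The next lemma is a version of the intersection form criterion of \cite[\S3]{JMW14}.

\begin{lem}\label{Lem: multiplicity}
The multiplicity of $\cE_y[m]$ in a parity complex $\cF$ is the rank of the canonical map $H^{j}(i_y^!\cF)\to H^{j}(i_y^*\cF)$, where $j=-\ell(y)-m$.
\end{lem}

\begin{proof}
By (P1) we may take $\cF=\cE_x$. The claim is clear unless $y<x$, and then we must show that the map vanishes for all $j$. Let $U=\bigcup_{z\geq y}C_z$, an open set in which $C_y$ is closed. Since $C_y$ is an affine space, $i_y^!\cE_x$ and $i_y^*\cE_x$ are sums of shifted constant sheaves. If the map is non-zero in degree $j$, then some composition
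\[
\uk_{C_y}[-j]\to i_y^!\cE_x\to i_y^*\cE_x\to\uk_{C_y}[-j]
\]
is the identity. By adjunction $\uk_{C_y}[-j]$ is a summand of $\cE_x|_U$, contradicting (P2).
\end{proof}

\section{Spherical minuscule Hecke categories}\label{Sec: minuscule}

Every minuscule flag variety is isomorphic, compatibly with Schubert cells, to a minuscule flag variety of a simply-laced group; see \cite[\S3.1]{BP99} or \cite[\S3.3]{Bai24}. So in this section we assume $G$ is simply-laced, and normalise the invariant form so that $(\alpha,\alpha)=2$ for each root. Let $\varpi$ be the minuscule weight defining $P$. Then $(x\varpi,\alpha_s)$ equals $1$, $-1$ or $0$ according as $sx>x$, $sx<x$ or $sx=x$.

We construct the basis dual to $\{c_x\}$ from operators which preserve the classes of perverse sheaves in every characteristic. This is a numerical form of the strategy in \cite{Bai24}, which starts from the fact that the antispherical Kazhdan-Lusztig basis consists of Bott-Samelson elements in these types (see also \cite{Bre09}).

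\subsection{The dual basis}

Set $\theta_s=b_s-(v+v^{-1})$. We define $\Z[v,v^{-1}]$-linear maps $f_y:M\to\Z[v,v^{-1}]$ by descending induction on $y$. If $y$ is the maximal element of $W^I$, let $f_y$ be the coefficient of $\delta_y$. Otherwise choose $s$ with $sy>y$, and let $f_y=f_{sy}\circ\theta_s$.

\begin{lem}\label{Lem: dual basis}
Let $x,y,z\in W^I$.
\begin{enumerate}
\item[(a)] We have $f_y(\delta_y)=1$, and $f_y(\delta_z)=0$ if $z\neq y$ and $\ell(z)\leq\ell(y)$.
\item[(b)] We have $f_y(c_x)=0$ if $x\neq y$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d(y,z)=(\varpi,\varpi)-(y\varpi,z\varpi)=\frac12|y\varpi-z\varpi|^2$. This is an integer, since $y\varpi-z\varpi$ lies in the root lattice, and it is positive when $y\neq z$. We prove (a) together with the claim $f_y(\delta_z)\in\Z v^{d(y,z)}$ by descending induction on $y$. Both are clear for maximal $y$.

Let $f_y=f_{sy}\circ\theta_s$ and $\epsilon=(z\varpi,\alpha_s)$. If $\epsilon=0$ then $z\neq y$ and $\theta_s\delta_z=0$, so there is nothing to prove. Otherwise \eqref{eq: action} gives
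\[
f_y(\delta_z)=f_{sy}(\delta_{sz})-v^{-\epsilon}f_{sy}(\delta_z).
\]
We have $d(sy,sz)=d(y,z)$, and $d(sy,z)=d(y,z)+\epsilon$ because $sy\varpi=y\varpi-\alpha_s$. This proves the claim. If $\ell(z)\leq\ell(y)$, then by induction the second term vanishes, and the first is $1$ if $z=y$ and $0$ otherwise. This proves (a).

Now let $x\neq y$. Every term of $f_y(c_x)=\sum_zm_{z,x}f_y(\delta_z)$ lies in $v\Z[v]$. On the other hand, by \eqref{eq: KL mult} the matrix of each $\theta_s$ in the Kazhdan-Lusztig basis is invariant under $v\mapsto v^{-1}$. Hence so is $f_y(c_x)$, which must therefore vanish.
\end{proof}

\subsection{Positivity}

For a complex $\cF$ put $\chi(\cF)=\ch\cF|_{v=-1}$. The coefficient of $\delta_y$ in $\chi(\cF)$ is $(-1)^{\ell(y)}$ times the Euler characteristic of $\cF_y$, so $\chi$ is additive on distinguished triangles.

\begin{lem}\label{Lem: positivity}
For any field $\Bbbk$ and any $x,y\in W^I$, we have $f_y(\ch\IC_x)|_{v=-1}\geq0$.
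\end{lem}

\begin{proof}
This is clear for maximal $y$. At $v=-1$ we have $\theta_s=b_s+2$. It therefore suffices to show, for $\cG=\IC_x$, that $(b_s+2)\chi(\cG)$ is a non-negative combination of the $\chi(\IC_z)$.

By definition $\cE_s\star\cG=a_*\widetilde\cG$, where $a:P_s\times^BG/P\to G/P$ is the action map and $\widetilde\cG$ is the twisted product of $\uk[1]$ and $\cG$. The complex $\widetilde\cG$ is perverse. The fibre of $a$ over $zP/P$ is a projective line made up of two $T$-fixed points and one $T$-orbit $\C^\times$. The latter contributes nothing to Euler characteristics. So the Euler characteristic of $(\cE_s\star\cG)_z$ is minus the sum of those of $\cG_z$ and $\cG_{sz}$. Comparing with \eqref{eq: action} gives $\chi(\cE_s\star\cG)=b_s\chi(\cG)$.

Let $a^\circ$ be the restriction of $a$ to the open set $BsB\times^BG/P$. It is isomorphic to the projection $\mathbb A^1\times G/P\to G/P$, so it is affine and $a^\circ_!$ is left $t$-exact \cite[\S4.1]{BBD82}. The triangle
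\[
a^\circ_!\widetilde\cG\to\cE_s\star\cG\to\cG[1]\xrightarrow{+1}
\]
shows that $\pH^j(\cE_s\star\cG)$ vanishes for $j<-1$ and embeds in $\cG$ for $j=-1$. The complex $\cE_s\star\cG$ is self-dual and $\cG$ is simple. Hence $\pH^j(\cE_s\star\cG)=0$ for $|j|>1$, and the terms with $j=\pm1$ are both $0$ or both $\cG$. Thus $(b_s+2)\chi(\cG)$ is $\chi(\pH^0(\cE_s\star\cG))$ plus either $2\chi(\cG)$ or $0$.
\end{proof}

\subsection{The $p$-Kazhdan-Lusztig basis}

\begin{thm}\label{Thm: minuscule}
If $G/P$ is minuscule, then ${}^pc_x=c_x$ and $\cE_x\cong\IC_x$ for all $x\in W^I$ and all $p$.
\end{thm}

The comparison of $\cE_x$ with $\IC_x$ in the proof is adapted from \cite[\S2.2]{Wil15}.

\begin{proof}
We use induction on $\ell(x)$, the case $\ell(x)=0$ being trivial. Choose $s$ with $sx<x$. Then $b_s\,{}^pc_{sx}=b_sc_{sx}$ has constant coefficients in the Kazhdan-Lusztig basis, by \eqref{eq: KL mult}. So (P3) gives
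\[
{}^pc_x=c_x+\sum_{y<x}a_yc_y,\qquad a_y\in\Z_{\geq0}.
\]
Suppose some $a_y$ is non-zero, and choose such a $y$ of maximal length. Let $U'$ be the union of the cells of dimension greater than $\ell(y)$, and let $\jmath:U'\hookrightarrow U'\cup C_y$ be the inclusion. Both sets are open in $G/P$. For $C_z\subseteq U'$ we have ${}^pm_{z,x}=m_{z,x}$. As $\cE_x$ is self-dual, it follows that $\cE_x|_{U'}\cong\IC_x|_{U'}$.

Put $e=-\ell(y)$ and $K=i_y^*\jmath_*(\cE_x|_{U'})$. Deligne's construction gives $i_y^*\IC_x\cong\tau_{<e}K$. We compute this from the triangle
\[
i_y^!\cE_x\to i_y^*\cE_x\to K\xrightarrow{+1}.
\]
Since ${}^pm_{y,x}=m_{y,x}+a_y$, the complex $i_y^*\cE_x$ lives in degrees $\leq e$ and has rank $a_y$ in degree $e$. Dually, $i_y^!\cE_x$ lives in degrees $\geq e$ and has rank $a_y$ in degree $e$. The map between them vanishes on cohomology by Lemma \ref{Lem: multiplicity}. So $H^j(K)\cong H^j(i_y^*\cE_x)$ for $j\leq e-2$, and there is an exact sequence
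\[
0\to H^{e-1}(i_y^*\cE_x)\to H^{e-1}(K)\to H^e(i_y^!\cE_x)\to0.
\]
The coefficient of $\delta_y$ in $\ch\IC_x$ is therefore $m_{y,x}+a_yv$. Hence $\ch\IC_x-c_x-a_yv\,\delta_y$ involves only those $\delta_z$ with $z\neq y$ and $\ell(z)\leq\ell(y)$. Lemma \ref{Lem: dual basis} now gives $f_y(\ch\IC_x)=a_yv$. This is negative at $v=-1$, contradicting Lemma \ref{Lem: positivity}.
\end{proof}

\section{Spherical cominuscule Hecke categories}\label{Sec: cominuscule}

Until Section \ref{Ssec: quadrics} we take $G=Sp_{2n}$ and $G/P=\LG(n,2n)$. Odd primes are good for $G$, so by \cite[Theorem 1.4]{Bai24} only $p=2$ remains.

\subsection{Minimal coset representatives}\label{Ssec: subsets}

Label the simple reflections $s_0,\dots,s_{n-1}$ along the Dynkin diagram, so that $I=\{s_1,\dots,s_{n-1}\}$. As in \cite[\S\S7.1, 9]{Bai24}, we identify $W^I$ with the set of subsets of $[n]$. The reflection $s_0$ adds or removes the element $1$, the reflection $s_i$ for $i>0$ exchanges $i$ and $i+1$, and $\ell(x)=\sum_{t\in x}t$.

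Let $V$ be a symplectic space with symplectic basis $e_{\pm1},\dots,e_{\pm n}$. Let $B$ stabilise the flag given by the ordering $e_n,\dots,e_1,e_{-1},\dots,e_{-n}$, and let $P$ stabilise $F=\langle e_1,\dots,e_n\rangle$. The cell $C_x$ is the $B$-orbit of
\[
L_x=\langle e_t\mid t\notin x\rangle\oplus\langle e_{-t}\mid t\in x\rangle.
\]
Write $\overline L$ for the image of a Lagrangian $L$ in $V/F$, and $\Gr_k$ for the Grassmannian of $k$-planes in $V/F$. Put $d_k=k(k+1)/2$. The $B$-orbits on $\Gr_k$ are the Schubert cells $C_x^{\tA}=B\cdot\overline{L_x}$ with $|x|=k$, and $\dim C^{\tA}_x=\ell(x)-d_k$. The $P$-orbits on $G/P$ are the sets
\[
O_k=\{L\mid\dim\overline L=k\}=\bigsqcup_{|x|=k}C_x.
\]
The map $O_k\to\Gr_k$, $L\mapsto\overline L$, is a bundle of affine spaces of dimension $d_k$, and $C_x$ is the preimage of $C^{\tA}_x$.

By \eqref{eq: action}, the span of $\{\delta_x\mid|x|=k\}$ is stable under $b_{s_1},\dots,b_{s_{n-1}}$ and is the spherical module of $\Gr_k$. We denote its Kazhdan-Lusztig basis by $c_x^{\tA}=\sum_zm^{\tA}_{z,x}\delta_z$, and the simple perverse sheaves on $\Gr_k$ by $\IC^{\tA}_x$. By Theorem \ref{Thm: minuscule}, or by \cite{Zel83}, the sheaf $\IC^{\tA}_x$ is parity and has character $c_x^{\tA}$ over every field.

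\subsection{An incidence correspondence}

Consider the $P$-variety
\[
Z_k=\{(A,L)\in\Gr_k\times G/P\mid\overline L\subseteq A\}
\]
and its projections $q:Z_k\to\Gr_k$ and $\pi:Z_k\to G/P$. The symplectic form pairs $F$ perfectly with $V/F$. Let $A^\circ\subseteq F$ be the annihilator of $A$. The annihilator of $\overline L$ is $L\cap F$, so $\overline L\subseteq A$ if and only if $A^\circ\subseteq L$. Hence $q$ is a smooth fibre bundle of relative dimension $d_k$, whose fibre over $A$ is the Lagrangian Grassmannian of $(A^\circ)^\perp/A^\circ$. The map $\pi$ is proper, has image $\bigcup_{j\leq k}O_j$, and is an isomorphism over $O_k$.

For $|x|=k$ we define
\[
\cF_x=\pi_*q^*\IC_x^{\tA}[d_k].
\]
We also define a $\Z[v,v^{-1}]$-linear map $\varphi:M\to M$ by
\[
\varphi(\delta_z)=\sum_{y\subseteq z}\Big(\prod_{i\,:\,z_i\notin y}v^{2i-z_i}\Big)\delta_y,\qquad\text{where } z=\{z_1<z_2<\cdots\}.
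\]

\begin{lem}\label{Lem: character}
Over any field, $\cF_x$ is a parity complex and $\ch\cF_x=\varphi(c_x^{\tA})$.
\end{lem}

\begin{proof}
The complex $\cF_x$ is $B$-equivariant, hence constructible along Schubert cells. Its stalk at $L_y$ is the cohomology of $\IC^{\tA}_x[d_k]$ on the projective variety $\Gamma_y=\{A\in\Gr_k\mid A\supseteq\overline{L_y}\}$.

A subspace lies in $C_z^{\tA}$ when its intersections with the $B$-stable flag of $V/F$ jump exactly at the positions in $z$. The jumps of a subspace of $A$ are among those of $A$, so $\Gamma_y\cap C^{\tA}_z$ is empty unless $y\subseteq z$. If $y\subseteq z$, then $A\mapsto A/\overline{L_y}$ identifies it with the Schubert cell of $z\setminus y$ in a Grassmannian of a space with ordered basis $[n]\setminus y$. This is an affine space of dimension
\[
D(y,z)=|\{(t,t')\mid t\in z\setminus y,\ t'\in[n]\setminus z,\ t'<t\}|=\sum_{i\,:\,z_i\notin y}(z_i-i).
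\]
The stalks of $\IC_x^{\tA}[d_k]$ lie in degrees congruent to $\ell(x)$ modulo $2$. The same is then true of its compactly supported cohomology on each $\Gamma_y\cap C^{\tA}_z$. So the long exact sequences of this paving split, and
\[
\dim H^j((\cF_x)_y)=\sum_{z\supseteq y}\dim H^{j+d_k-2D(y,z)}\big((\IC^{\tA}_x)_z\big).
\]
The coefficient of $\delta_y$ in $\ch\cF_x$ is thus $\sum_{z\supseteq y}v^{\ell(z)-\ell(y)-2D(y,z)}m^{\tA}_{z,x}$. The exponent equals $\sum_{z_i\notin y}(2i-z_i)$, as required.

Finally, $\cF_x$ is self-dual because $q$ is smooth and $\pi$ is proper. Its stalks lie in degrees of one parity, so it is a parity complex.
\end{proof}

\begin{lem}\label{Lem: Euler}
Suppose $p=2$ and $j<k=|x|$. If $\iota:O_j\hookrightarrow G/P$ is the inclusion, then the canonical morphism $\iota^!\cF_x\to\iota^*\cF_x$ is zero.
\end{lem}

\begin{proof}
Let $\kappa:\Sigma\hookrightarrow Z_k$ be the inclusion of $\Sigma=\pi^{-1}(O_j)$, and put $\cG=q^*\IC^{\tA}_x[d_k]$. By proper base change, the morphism in question is the direct image of $\kappa^!\cG\to\kappa^*\cG$. We show that the latter is zero.

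The variety $\Sigma$ is a Grassmann bundle over $O_j$, so it is smooth. The map $q|_\Sigma$ is $P$-equivariant and $P$ is transitive on $\Gr_k$, so $q|_\Sigma$ is smooth as well. Therefore, locally in the classical topology, the pair $(Z_k,\Sigma)$ is the product of an open subset of $\Gr_k$ with a pair of manifolds, and $\cG$ is pulled back from the first factor. Hence the natural map $\kappa^!\uk\otimes\kappa^*\cG\to\kappa^!\cG$ is an isomorphism. Under it, $\kappa^!\cG\to\kappa^*\cG$ is the tensor product of $\kappa^!\uk\to\kappa^*\uk$ with the identity of $\kappa^*\cG$. If $N$ is the normal bundle of $\Sigma$, then $\kappa^!\uk\cong\uk[-2\operatorname{rank}N]$, and $\kappa^!\uk\to\kappa^*\uk$ is the Euler class of $N$ with coefficients in $\Bbbk$. It remains to show that the integral Euler class is even.

Since $q|_\Sigma$ is smooth, $N$ can be computed along the fibres of $q$. The tangent space of the fibre at $(A,L)$ is the space of symmetric bilinear forms on $L/A^\circ$. The directions tangent to the locus where $\dim(L\cap F)$ is constant are the forms that restrict to zero on $(L\cap F)/A^\circ$. The spaces $(L\cap F)/A^\circ$ form a vector bundle $\mathcal K$ on $\Sigma$ of rank $r=k-j\geq1$, and restriction of forms gives $N\cong\Sym^2\mathcal K^*$. If $\gamma_1,\dots,\gamma_r$ are the Chern roots of $\mathcal K^*$, then
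\[
e(N)=\prod_{a\leq b}(\gamma_a+\gamma_b)=2^r\,e(\mathcal K^*)\,e(\Lambda^2\mathcal K^*),
\]
which is even.
\end{proof}

\subsection{The $2$-Kazhdan-Lusztig basis}

The following theorem contains Theorem \ref{Thm: main}(a).

\begin{thm}\label{Thm: LG}
If $p=2$, then $\cE_x\cong\cF_x$ and ${}^2c_x=\varphi(c_x^{\tA})$ for every $x\subseteq[n]$.
\end{thm}

\begin{proof}
Let $k=|x|$. By Lemma \ref{Lem: character}, $\cF_x$ is a direct sum of shifts of sheaves $\cE_y$ with $|y|\leq k$. Suppose one of them has $|y|=j<k$. Then $\cE_y$ is supported on the closure of $O_j$, in which $O_j$ is open. So $\iota^!\cE_y\to\iota^*\cE_y$ is an isomorphism of non-zero objects, contradicting Lemma \ref{Lem: Euler}.

Thus every indecomposable summand of $\cF_x$ has non-zero restriction to $O_k$. Now $\cF_x|_{O_k}$ is the pullback of $\IC_x^{\tA}[d_k]$ along the affine space bundle $O_k\to\Gr_k$. This pullback functor is fully faithful, so $\cF_x|_{O_k}$ is indecomposable. Hence $\cF_x$ is indecomposable. Its character is $\delta_x$ plus terms of smaller length, so $\cF_x\cong\cE_x$.
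\end{proof}

\begin{exmp}
For $x=\{t\}$ we have $c^{\tA}_x=\sum_{a=1}^tv^{t-a}\delta_{\{a\}}$ and $\varphi(\delta_{\{a\}})=\delta_{\{a\}}+v^{2-a}\delta_\emptyset$. Hence
\[
{}^2c_{\{t\}}=\sum_{a=1}^tv^{t-a}\delta_{\{a\}}+(v^t+v^{t-2}+\dots+v^{2-t})\delta_\emptyset=c_{\{t\}}+(v^{t-2}+v^{t-4}+\dots+v^{2-t})c_\emptyset.
\]
Taking $t=2$ gives the quadric cone in type $\tC_2$. Taking $t=3$ gives a non-perverse parity sheaf in type $\tC_3$; compare \cite[\S5]{JW17}.
\end{exmp}

\begin{proof}[Proof of Proposition \ref{Prop: resolution}]
By \cite{Zel83}, the closure of $C_x^{\tA}$ has a small resolution $Y$. The direct image of $\uk_Y[\dim Y]$ is then $\IC^{\tA}_x$. Put $\widetilde X_x=Y\times_{\Gr_k}Z_k$. It is smooth, irreducible and proper, and $\pi$ induces a birational map $\rho:\widetilde X_x\to X_x$. Base change gives $\rho_*\uk[\ell(x)]\cong\cF_x\cong\cE_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: perverse}]
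The formula for ${}^2m_{y,x}$ has no cancellation. If $m^{\tA}_{z,x}\neq0$ then $z_i\leq x_i$ for all $i$, and $m^{\tA}_{z,x}\in v\Z[v]$ unless $z=x$.

If $x_i\leq2i-1$ for all $i$, then every exponent $2i-z_i$ that occurs is positive, so ${}^2m_{y,x}\in v\Z[v]$ for $y\neq x$. If $x_i\geq2i$ for some $i$, then the term $z=x$ contributes $v^{2i-x_i}\notin v\Z[v]$ to ${}^2m_{x\setminus\{x_i\},x}$. This proves the criterion in (a).

The lowest exponent of $v$ in ${}^2c_x$ is $-\sum_i\max(0,x_i-2i)$, attained at $z=x$ and $y=\{x_i\mid x_i\leq2i\}$. A complex has perverse cohomology only in degrees $\leq m$ exactly when all exponents in its character are $\geq-m$. Together with self-duality, this proves the first two assertions of (b).

To count, let $x$ be non-empty with largest element $t$. Encode $x\cap[t-1]$ as a walk of length $t-1$ from height $0$, stepping down at elements of $x$ and up otherwise. The condition in (a) says that the height never exceeds $0$, and the condition in (b) says that it never exceeds $1$. By the reflection principle there are $\binom{t-1}{\lfloor(t-1)/2\rfloor}$ and $\binom{t}{\lfloor t/2\rfloor}$ such walks respectively. Now sum over $t$ and add $1$ for the empty set.
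\end{proof}

\subsection{The recursion}

\begin{lem}\label{Lem: linear}
The map $\varphi$ commutes with $b_{s_i}$ for $0<i<n$.
\end{lem}

\begin{proof}
Write $\delta_z$ as a tensor with factor $u_1$ in each position $t\in z$ and $u_0$ in the other positions. Then $\varphi$ replaces the factor in position $z_j$ by $u_1+v^{2j-z_j}u_0$. The factors of $\varphi(\delta_z)$ and $\varphi(\delta_{s_iz})$ agree outside positions $i$ and $i+1$, and $b=b_{s_i}$ acts only on these two positions. We may therefore ignore the others. Writing $u_{\epsilon\epsilon'}=u_\epsilon\otimes u_{\epsilon'}$ and $h=2+2|z\cap[i-1]|-i$, we have
\begin{align*}
\varphi(u_{00})&=u_{00},&\varphi(u_{11})&=u_{11}+v^h(u_{01}+vu_{10})+v^{2h+1}u_{00},\\
\varphi(u_{10})&=u_{10}+v^hu_{00},&\varphi(u_{01})&=u_{01}+v^{h-1}u_{00}.
\end{align*}
By \eqref{eq: action}, $b$ acts as $v+v^{-1}$ on $u_{00}$, $u_{11}$ and $u_{01}+vu_{10}$. This gives $b\varphi=\varphi b$ on $u_{00}$ and $u_{11}$. Also $bu_{10}=u_{01}+vu_{10}=v\,bu_{01}$, so
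\[
b\varphi(u_{10})=u_{01}+vu_{10}+(v^{h-1}+v^{h+1})u_{00}=\varphi(bu_{10}).
\]
The identity for $u_{01}$ is this one multiplied by $v^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: recursion}]
Expand $b_{s_i}c^{\tA}_{s_ix}$ using \eqref{eq: KL mult} and apply $\varphi$. Lemma \ref{Lem: linear} and Theorem \ref{Thm: LG} give the stated formula.

Now write $b_{s_i}\,{}^2c_{s_ix}=\sum_y{}^2\mu^y\;{}^2c_y$. Baine's conjecture states that
\[
{}^2c_x=b_{s_i}\,{}^2c_{s_ix}-\sum_{y\notin F(x)}{}^2\mu^y\;{}^2c_y,
\]
where $F(x)$ is the set of $y\subseteq x$ such that $t,t-1\in x$ and $t\notin y$ imply $t-1\notin y$. We have shown that ${}^2\mu^x=1$ and that ${}^2\mu^y=0$ unless $|y|=|x|$. The only member of $F(x)$ with cardinality $|x|$ is $x$ itself, so the conjecture follows.
\end{proof}

\subsection{Odd dimensional quadrics}\label{Ssec: quadrics}

Let $Q\subset\bP^{2n}$ be a smooth quadric, let $F_1\subset\dots\subset F_n$ be the $B$-stable isotropic flag, and let $p$ be arbitrary. The Schubert varieties of dimension $i<n$ are the linear spaces $\bP(F_{i+1})$. These and $Q$ itself are smooth, so ${}^pc_{x_i}=c_{x_i}$ for $i<n$ and for $i=2n-1$.

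For $n\leq i\leq2n-2$ put $r=2n-1-i$ and $m=n-r\geq1$. The Schubert variety $X=Q\cap\bP(F_r^\perp)$ of dimension $i$ is a cone with vertex $\Lambda=\bP(F_r)$ over the smooth quadric $Q'\subset\bP(F_r^\perp/F_r)$ of dimension $2m-1$. The blow-up $\rho:\widetilde X\to X$ along $\Lambda$ is a resolution. Its exceptional divisor is $\Lambda\times Q'$, and the normal bundle restricts to $\mathcal O(-1)$ on $Q'$. As $Q'$ has no odd cohomology, $\cF=\rho_*\uk[i]$ is a parity complex.

The cohomology sheaves of $\cF$, and so of its summands, are locally constant on $\Lambda$. Therefore $\cF$ is the sum of $\cE_{x_i}$ and shifts of $\cE_{x_{r-1}}=\uk_\Lambda[r-1]$. By Lemma \ref{Lem: multiplicity} and base change, the multiplicity of $\cE_{x_{r-1}}[2m-2j]$ is the rank of multiplication by the hyperplane class
\[
H^{2j-2}(Q',\Bbbk)\to H^{2j}(Q',\Bbbk),\qquad 1\leq j\leq2m-1,
\]
and no other shifts occur. Over $\Z$ both groups are infinite cyclic. The map is an isomorphism for $j\neq m$ and has image of index $2$ for $j=m$. So the multiplicities are the same as in characteristic $0$, except that the unshifted copy of $\cE_{x_{r-1}}$ is missing when $p=2$. Since $\ch\cF$ does not depend on $p$, we obtain ${}^pc_{x_i}=c_{x_i}$ for $p\neq2$, and ${}^2c_{x_i}=c_{x_i}+c_{x_{r-1}}$. As $r-1=2n-2-i$, this completes the proof of Theorem \ref{Thm: main}. \qed

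\section{$2$-tightness in type $\tB_n$}\label{Sec: tight}

In this section $G=SO_{2n+1}$ with $n\geq8$, and sheaves live on $G/B$. We keep the labelling of $S$ and $W^I$ from Section \ref{Ssec: subsets}. The root $\alpha_0$ is now short, so $\langle\check\alpha_0,\alpha_1\rangle=-2$ and $\langle\check\alpha_1,\alpha_0\rangle=-1$, as in \cite[\S7.3]{Bai24}.

For an expression $\uw=(\sigma_1,\dots,\sigma_l)$, the Bott-Samelson variety $\BS(\uw)$ consists of the sequences $(g_0,\dots,g_l)$ in $G/B$ such that $g_0=B/B$ and $g_{r-1},g_r$ have the same image in $G/P_{\sigma_r}$. Let $\pi_{\uw}$ be the projection to $g_l$. Then
\[
\cE_{\uw}:=\pi_{\uw*}\uk[l]\cong\cE_{\sigma_1}\star\dots\star\cE_{\sigma_l}.
\]
An element is $p$-tight if and only if this complex is indecomposable for one, equivalently every, reduced expression of it \cite[\S10.2]{Bai24}.

\subsection{An odd intersection number}

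Consider the following expression of length $22$, written as seven blocks of commuting reflections:
\begin{equation}\label{eq: word}
\uw=(s_2s_4)(s_1s_3s_5)(s_0s_2s_4s_6)(s_1s_3s_5s_7)(s_0s_2s_4s_6)(s_1s_3s_5)(s_2s_4).
\end{equation}
Apart from the letter $s_7$, its shape is that of two overlapping copies of the hexagon permutation, where Braden found $2$-torsion \cite{WB12}. The choice was suggested by the decomposable $\mathfrak{sl}_3$-webs of Khovanov and Kuperberg \cite{KK99} and by Robert's red graphs \cite{Rob13}. The calculation below is a geometric form of the nil Hecke method of He and Williamson \cite{HW18}.

Let $J=\{s_1,s_2,s_4,s_5,s_7\}$ and $Y=P_J/B$. This is the product of two flag varieties of $SL_3$ and a projective line, so it is smooth of dimension $7$.

\begin{prop}\label{Prop: summand}
If $p\neq3$, then $\uk_Y[6]$ is a direct summand of $\cE_{\uw}$.
\end{prop}

\begin{proof}
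Let $Z\subset\BS(\uw)$ be defined by $g_{r-1}=g_r$ for the seven positions $r$ with $\sigma_r\notin J$. It is a transverse intersection of seven smooth divisors, so it is smooth of dimension $15$. Its normal bundle $N$ is the sum, over these seven positions, of the pullbacks along $g_r$ of the relative tangent bundles of $G/B\to G/P_{\sigma_r}$. On $Z$ every $g_r$ takes values in $Y$. Put $\tau=g_{22}:Z\to Y$.

For $\lambda\in H^2(Z,\Z)$ consider the composition
\[
\uk_Y\longrightarrow\tau_*\uk_Z\xrightarrow{\ \lambda\ }\tau_*\uk_Z[2]\longrightarrow\pi_{\uw*}\uk[16]\longrightarrow\tau_*\uk_Z[16]\longrightarrow\uk_Y.
\]
The unlabelled maps are, in order, the unit of adjunction, the Gysin map of $Z\subset\BS(\uw)$, restriction to $Z$, and the Gysin map of $\tau$. The composition is multiplication by the integer $\tau_*(\lambda\,e(N))\in H^0(Y,\Z)$. Since $\pi_{\uw*}\uk[16]=\cE_{\uw}[-6]$, it suffices to find $\lambda$ for which this integer is $-3$.

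Let $\xi,\eta,\eta',\xi',\zeta$ be the basis of $H^2(Y,\Z)$ dual to the Schubert curves of $s_1,s_2,s_4,s_5,s_7$, in that order. These classes generate $H^*(Y,\Z)$. They satisfy
\[
\xi^2+\eta^2=\xi\eta,\qquad\xi^3=\eta^3=0,\qquad\zeta^2=0,
\]
and likewise for $\xi',\eta'$. The class of a point is $\xi^2\eta\,\xi'^2\eta'\zeta$. For $s_j\in J$ let $\partial_j$ be the Demazure operator on $H^*(Y,\Z)$, given by pushing and pulling along $Y\to P_J/P_{s_j}$. It kills $1$ and commutes with multiplication by the four generators not attached to $s_j$. Moreover
\[
\partial_1\xi=1,\qquad\partial_1\xi^2=\eta,\qquad\partial_2\eta=1,\qquad\partial_2\eta^2=\xi,\qquad\partial_7\zeta=1,
\]
and the same formulas hold with $\partial_5,\partial_4,\xi',\eta'$ in place of $\partial_1,\partial_2,\xi,\eta$. The relative tangent bundle of $G/B\to G/P_{s_i}$ has degree $\langle\check\alpha_j,\alpha_i\rangle$ on the Schubert curve of $s_j$. Denoting its first Chern class on $Y$ by $\alpha_i$, we get
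\[
\alpha_0=-\xi,\qquad\alpha_3=-(\eta+\eta'),\qquad\alpha_6=-(\xi'+\zeta).
\]

Take $\lambda=g_{13}^*\eta$, noting that position $13$ is the end of the fourth block. The variety $Z$ is an iterated $\bP^1$-bundle, each stage being pulled back from some $Y\to P_J/P_{s_j}$. By base change and the projection formula, $\tau_*(\lambda\,e(N))$ is therefore computed as follows. Start with the class of a point and read $\uw$ from left to right. Apply $\partial_i$ at each letter $s_i\in J$, multiply by $\alpha_i$ at each letter $s_i\notin J$, and multiply by $\eta$ after position $13$. The operators within a block commute. Omitting the seven minus signs, we find:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\text{block}&\text{operator}&\text{result}\\ \hline
1&\partial_2\partial_4&\xi^2\xi'^2\zeta\\
2&(\eta+\eta')\,\partial_1\partial_5&(\eta^2\eta'+\eta\eta'^2)\zeta\\
3&\xi(\xi'+\zeta)\,\partial_2\partial_4&(\xi^2\xi'+\xi\xi'^2)\zeta\\
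4&(\eta+\eta')\,\partial_1\partial_5\partial_7&(\eta+\eta')^2\\
&\eta&2\eta^2\eta'+\eta\eta'^2\\
5&\xi(\xi'+\zeta)\,\partial_2\partial_4&2\xi^2\xi'+\xi\xi'^2+(2\xi^2+\xi\xi')\zeta\\
6&(\eta+\eta')\,\partial_1\partial_5&(\eta+\eta')(2\eta+\eta'+\zeta)\\
7&\partial_2\partial_4&3
\end{array}
\]
Restoring the signs gives $\tau_*(\lambda\,e(N))=-3$.
\end{proof}

\subsection{Elements which are not $2$-tight}

\begin{proof}[Proof of Theorem \ref{Thm: tight}]
The sequence of blocks in \eqref{eq: word} is a palindrome. Applying the blocks one at a time to $y=\{1,2,4\}$ gives
\begin{align*}
\{1,2,4\}&\to\{1,3,5\}\to\{2,4,6\}\to\{1,3,5,7\}\to\{2,4,6,8\}\\
&\to\{1,3,5,7,8\}\to\{2,4,6,7,8\}\to\{3,5,6,7,8\}.
\end{align*}
The length rises from $7$ to $29$. So if $\underline y$ is a reduced expression of $y$, then $\uw\,\underline y$ is a reduced expression of $x^\circ=\{8,7,6,5,3\}$. In particular $\uw$ is reduced, and the support of $\cE_{\uw}$ has dimension $22$. By Proposition \ref{Prop: summand}, $\cE_{\uw}$ is decomposable when $p=2$.

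Regard subsets of $[n]$ as strict partitions. The hypothesis on $x$ says that the partition $x$ contains the partition $x^\circ$. We can pass from $x^\circ$ to $x$ by repeatedly increasing by $1$ the first part which is smaller than the corresponding part of $x$. Each step preserves strictness, and raising a part from $t\geq0$ to $t+1$ is the action of $s_t$. Hence $x$ has a reduced expression of the form $\underline u\,\uw\,\underline y$.

Convolution is additive. A convolution of non-zero parity complexes is non-zero, because at $v=1$ their characters are non-zero elements of $\Z_{\geq0}[W]$. Therefore $\cE_{\underline u}\star\cE_{\uw}\star\cE_{\underline y}$ is decomposable, and $x$ is not $2$-tight.

Finally, a $2$-tight $x$ can have at most four elements greater than $4$. There are $16\sum_{i\leq4}\binom{n-4}{i}=O(n^4)$ subsets with this property.
\end{proof}

\begin{rem}
Baine's theorem on ${}^2d_x$ is unaffected. It shows that the extra summands found here all vanish in the antispherical quotient.
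\end{rem}

\end{document}
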